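\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Can Helper Node Selection Break the Exponential Sub-Packetization Barrier of MSR Codes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum storage regenerating (MSR) codes are maximum distance separable codes that rebuild a lost node with the least possible download from $d$ helpers. Their drawback is the sub-packetization $\ell$, the number of symbols in each node. A linear MSR code with $n$ nodes, $k$ of them carrying data and $r=n-k$ carrying parity, needs $\ell\geq\exp(\Omega(k/r))$. This bound assumes that every set of $d$ surviving nodes can serve as helpers. Codes that select their helpers are not covered by it, yet the known ones also have sub-packetization exponential in $n/r$. This paper asks whether the barrier survives helper selection.

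We show that it does not. For every fixed $d-k\geq1$, we obtain codes that select their helpers, meet the cut-set bound exactly, and have $r=n^{o(1)}$ and $\ell=\exp(n^{o(1)})$. For $d=k+1$, polynomial sub-packetization is possible with $r\leq n^{1/2+\epsilon}$. The codes have optimal access, and repair can tolerate any fixed number of unavailable nodes. We also prove a converse for codes made of Reed--Solomon layers. In that class the barrier stands, and the family helper selection scheme of Ahmad and Wang is optimal up to a factor of $(d-k+1)^3$.
\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{L}{arge} storage systems protect data with maximum distance separable (MDS) codes, which spread a file over $n$ nodes so that any $k$ of them recover it. The most frequent task in such a system is to rebuild one failed node from $d$ others, called \emph{helpers}. The cut-set bound \cite{dimakis} gives the least download for this task, and MDS codes that attain it are called \emph{minimum storage regenerating (MSR)} codes.

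To attain the bound, each node is divided into $\ell$ symbols. This \emph{sub-packetization} is very large in all high-rate constructions, and reducing it is a central problem of the area \cite{survey}. Following \cite{twb,gtc}, Alrabiah and Guruswami \cite{ag} proved that a linear MSR code with $r=n-k$ parity nodes and $d=n-1$ has
\begin{align}\label{eq:barrier}
\ell\geq\exp(\Omega(k/r)).
\end{align}
By puncturing, the same holds for $d<n-1$, provided that \emph{every} set of $d$ nodes can act as helpers. A common response has been to give up the cut-set bound and accept a slightly larger download \cite{rtge,glj}.

Another response is to keep the cut-set bound and let the code \emph{select} its helpers. The puncturing argument then fails, since different nodes may leave out different survivors. Hou, Lee, and Han \cite{hlh} showed that selection does reduce $\ell$, but their codes still have $\log\ell=\Omega(n/r)$. To our knowledge, so does every other known code that meets the cut-set bound with $d>k$. This leaves the following question open: Is \eqref{eq:barrier} the price of optimal repair itself, or only the price of being unable to select the helpers?

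We answer the question with ideas that Ahmad and Wang \cite{aw} introduced for another purpose, the storage-bandwidth tradeoff of functional repair. They organize helper selection around two objects. A \emph{family} is a group of nodes that do not help one another. A \emph{chain} (an $m$-set in their terms) is an ordered group in which every pair is linked by a helper relation, and no selection can avoid a chain of $\lceil n/(n-d)\rceil$ nodes.

Our contribution has two parts. The first is a \emph{converse}. For codes made of Reed--Solomon layers, families and chains determine the sub-packetization almost exactly, and it remains exponential in $n/r$. The second and main part is the \emph{achievability}. A family works because the nodes left out of a repair cause no interference. We observe that leaving them out also removes any interference of a \emph{helper} that lies in their linear span. When this is arranged with two low-rank matrices over different characteristics, \eqref{eq:barrier} fails by a wide margin: both $r$ and $\log\ell$ can be $n^{o(1)}$.

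Section~\ref{sec:prob} defines the problem, and Section~\ref{sec:comp} relates it to earlier codes and credits the tools we borrow. Section~\ref{sec:preview} gives examples of the results, which are stated in Section~\ref{sec:main}. Sections~\ref{sec:conv} and~\ref{sec:ach} prove the converse and the achievability. Section~\ref{sec:conc} lists what remains open.

\section{Problem Statement}\label{sec:prob}
\subsection{The Parameters of an MDS Array Code}
{\bf Parameters $n$, $k$, and $\ell$:} Write $[n]=\{1,\dots,n\}$. An $(n,k,\ell)$ \emph{MDS array code} over a finite field $\F$ is a linear space of tuples $(c_1,\dots,c_n)$, $c_j\in\F^\ell$, which has dimension $k\ell$ and in which any $k$ entries determine the rest. Node $j$ stores $c_j$.

{\bf Parameters $d$ and $s$:} A failed node is rebuilt exactly from $d$ helpers, where $k+1\leq d\leq n-1$. We put
\begin{align}
s=d-k+1\geq2.\nonumber
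\end{align}
However the helpers are chosen, the total download is at least $d\ell/s$ symbols \cite{dimakis}. This is the cut-set bound.

\begin{definition}\label{def:opt}
Node $i$ is \emph{optimally repairable from} a set $D$ of $d$ other nodes if $c_i$ is determined by $\ell/s$ linear combinations of the symbols of each node in $D$. The repair has \emph{optimal access} if each helper simply sends $\ell/s$ of its stored symbols.
\end{definition}

\subsection{Blind Versus Selective Repair}
\begin{definition}\label{def:sel}
An MDS array code is a \emph{selective MSR code with slack $u$} if each node $i$ has a set $D_i$ of $d+u$ other nodes, its \emph{candidates}, such that $i$ is optimally repairable from every $d$-subset of $D_i$.
\end{definition}

Slack $u=n-1-d$ gives the usual MSR codes, whose repair is \emph{blind} in the language of \cite{aw}. Slack $u=0$ gives one helper set per node, as in table-based repair \cite{err}. With slack $u$, repair stays optimal when any $u$ surviving nodes are unavailable. When no slack is mentioned we mean $u=0$.

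\subsection{Layered Codes}
A code is \emph{layered} if the $\ell$ positions of a node are indexed by a set $\cX$ and the code is a direct sum of scalar $[n,k]$ MDS codes, one for each \emph{layer} $x\in\cX$. We write $c_j(x)$ for the symbol of node $j$ in layer $x$. The code is \emph{RS-layered} if every layer is a generalized Reed--Solomon code. We then write $z_j(x)$ for the evaluation point of node $j$ in layer $x$. A repair may combine symbols of different layers in any linear way.

\section{Comparison with Existing Codes}\label{sec:comp}
\begin{table*}[t]
\caption{Sub-packetization of linear codes that meet the cut-set bound. Here $r=n-k$, and $s=d-k+1$ is fixed.}
\label{tab:comp}
\centering
\begin{tabular}{|l||l|l|l|}
\hline
Codes & Helpers & Achieved & Lower bound\\
\hline\hline
Usual MSR codes & Blind & $s^n$ \cite{yb}, \ $s^{\lceil n/(s+1)\rceil}$ \cite{lwhy} & $\exp(\Omega(k/s))$ \cite{ag}\\
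\hline
Transformed codes \cite{hlh} & Selected & $s^{\lceil n/(s\eta)\rceil}$ with $\eta=\lfloor\frac{r-1}{s-1}\rfloor$ & --\\
\hline
RS-layered codes (this paper) & Selected & $s^{\lceil n/(n-d)\rceil}$ & $s^{\lceil n/(n-d)\rceil-3}$\\
\hline
Anchored codes (this paper) & Selected & $\exp(n^{o(1)})$ with $r=n^{o(1)}$ & --\\
& & $n^{O(1)}$ with $r\leq n^{1/2+\epsilon}$, for $s$ a power of two &\\
\hline
\end{tabular}
\end{table*}

Table~\ref{tab:comp} compares the settings. The closest earlier result is that of Hou, Lee, and Han \cite{hlh}. Since $s\eta\leq2r$, their exponent is at least $n/(2r)$. It is therefore of the same order as the exponent in \eqref{eq:barrier}, and polynomial sub-packetization would need $r=\Omega(n/\log n)$.

The $\epsilon$-MSR codes of \cite{rtge,glj} have much smaller sub-packetization than ours, but they exceed the cut-set bound by a factor of $1+\epsilon$. The codes here meet it with equality. The optimal-access bound of Balaji and Kumar \cite{bk}, like \eqref{eq:barrier}, does not apply to selected helpers.

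Several tools are borrowed. Repair by summing layers along a line is due to Ye and Barg \cite{yb}. Letting a group of nodes share one coordinate of the layer index appears in \cite{rtge,hlh}. Pairs of low-rank matrices with complementary zero patterns go back to Frankl and Wilson \cite{fw}, and were used by Alon \cite{alon} for the Shannon capacity and by Lubetzky and Stav \cite{ls} for index coding. Our parameter choices parallel those of two-server private information retrieval \cite{bik,dg}. The character sum argument in Appendix~\ref{app:weil} follows Cheng and Wan \cite{cw}. The new step is to realize one of the two matrices through helper selection in a code that is still MDS and that repairs all of its nodes.

\section{Preview of the Results}\label{sec:preview}
\emph{Result~1:} For $(n,k,d)=(100,96,97)$, every RS-layered selective MSR code has $\ell\geq2^{31}$. The family scheme gives $\ell=2^{34}$.

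\emph{Result~2:} For $d=k+1$, the simplest case of our construction has $r=O(n^{1/3})$ and $\log\ell=O(n^{1/3})$, whereas $k/r=\Omega(n^{2/3})$. For $n=10^{12}$ it gives $r\leq180000$ and $\log_2\ell=30004$, while $k/r>5\cdot10^6$. The size of these numbers shows that our results are asymptotic.

\emph{Result~3:} For $d=k+1$, there are optimal-access selective MSR codes of rate at least $1-n^{-0.49}$ in which each node stores only $n^{O(1)}$ bits. This remains true with any fixed slack.

\section{The Main Results}\label{sec:main}
Let $\kappa$ be the product of the distinct primes that divide $s$. In particular, $\kappa=2$ when $s$ is a power of two.

\begin{proposition}\label{prop:main}
(\emph{The achievability:}) Fix $s\geq2$, $u\geq0$, and $0<\epsilon<1/\kappa$. There is a constant $C$ with the following property. For every sufficiently large $n$ and each of the four items below, there is an optimal-access selective MSR code with $n$ nodes, $d=k+s-1$, and slack $u$ that satisfies the item.
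\begin{enumerate}
\item[(i)] $r\leq n^{1-1/\kappa+\epsilon}$ and $\ell\leq n^C$.
\item[(ii)] $r\leq n^{\epsilon}$ and $\ell\leq\exp((\log n)^C)$.
\item[(iii)] Both $r$ and $\log\ell$ are at most $\exp(C\sqrt{\log n\log\log n})$.
\item[(iv)] $r\leq(\log n)^C$ and $\ell\leq\exp(n^\epsilon)$.
\end{enumerate}
The field satisfies $\log|\F|=O(\log\ell+r\log n)$.
\end{proposition}

In every item $\log\ell=o(k/r)$, so \eqref{eq:barrier} does not hold for selective MSR codes. The next result shows that Reed--Solomon layers cannot give such a gain.

\begin{proposition}\label{prop:conv}
(\emph{The converse:}) Let $k\geq3$ and $L=\lceil n/(n-d)\rceil$. Every RS-layered selective MSR code has $\ell\geq s^{L-3}$. Over any field with at least $sn$ elements, there is such a code with $\ell=s^L$.
\end{proposition}

The lower bound is proved in Section~\ref{sec:conv}, and the matching code is given in Section~\ref{sec:family}. Proposition~\ref{prop:main} is derived from the explicit bounds of Proposition~\ref{prop:param}.

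\section{The Converse}\label{sec:conv}
The proof uses two lemmas. The first is the stationary form of \cite[Lemma~1]{aw}.

\begin{lemma}\label{lem:chain}
For any helper sets $D_1,\dots,D_n$ of size $d$, there are distinct nodes $i_1,\dots,i_L$ with $i_b\in D_{i_a}$ whenever $a<b$.
\end{lemma}
\begin{IEEEproof}
Choose $i_1$ freely, and choose $i_{a+1}$ in $D_{i_1}\cap\dots\cap D_{i_a}$. Each $D_i$ misses exactly $n-d$ nodes, including $i$ itself. The intersection thus has at least $n-a(n-d)$ elements, which is positive for $a<L$.
\end{IEEEproof}

The second lemma says that the evaluation point of a node must vary even when those of its helpers are fixed. We write $\Ent$ for entropy.

\begin{lemma}\label{lem:entropy}
Consider an RS-layered code over any field, with $k\geq3$. Suppose that node $i$ is optimally repairable from $D$, and that three nodes of $D$ have evaluation points that do not depend on the layer. For a uniformly random layer $\mathbf{x}$,
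\begin{align}
\Ent\big(z_i(\mathbf{x})\,\big|\,(z_j(\mathbf{x}))_{j\in D}\big)\geq\log s.\nonumber
\end{align}
\end{lemma}

The proof of Lemma~\ref{lem:entropy} is in Appendix~\ref{app:entropy}.

\begin{IEEEproof}[Proof of the lower bound in Proposition~\ref{prop:conv}]
We may assume $L\geq4$. Take the chain of Lemma~\ref{lem:chain}. Extend $\F$ to its algebraic closure, which preserves linear repair.

A generalized Reed--Solomon code is unchanged if a fractional linear map is applied to its evaluation points and the column multipliers are adjusted. In each layer, apply the map that sends the points of $i_{L-2},i_{L-1},i_L$ to three fixed values. The field is infinite, so these values can be chosen such that no point of any layer is sent to infinity.

Lemma~\ref{lem:entropy} now applies to $i_1,\dots,i_{L-3}$. All later nodes of the chain are helpers of $i_a$, and conditioning on fewer variables cannot lower entropy. By the chain rule,
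\begin{align}
\log\ell=\Ent(\mathbf{x})&\geq\sum_{a=1}^{L-3}\Ent\big(z_{i_a}(\mathbf{x})\,\big|\,(z_{i_b}(\mathbf{x}))_{b>a}\big)\nonumber\\
&\geq(L-3)\log s.\nonumber
\end{align}
\end{IEEEproof}

\section{The Achievability}\label{sec:ach}
We begin with the family code, which completes Proposition~\ref{prop:conv} and shows what has to be improved. We then prepare two ingredients, describe the new code, and analyze it.

\subsection{The Family Code}\label{sec:family}
As in \cite{aw}, split the nodes into $L$ families of size at most $n-d$. Let $f(j)$ be the family of node $j$. Take $\cX=[s]^L$ and $sn$ distinct field elements $\omega_{j,\lambda}$, and put $z_j(x)=\omega_{j,x_{f(j)}}$. Layer $x$ is defined by
\begin{align}
\sum_{j=1}^n g(z_j(x))\,c_j(x)=0\quad\text{for all $g$ with }\deg g<r.\label{eq:rs}
\end{align}

To repair node $i$, leave out a set $E$ of $n-1-d=r-s$ other nodes that contains the rest of its family. Consider $s$ layers that differ only in coordinate $f(i)$. On these layers each helper $j$ has one fixed point $z_j$, while $z_i(x)$ takes $s$ distinct values. Put $g_x(X)=\prod_{e\in E}(X-z_e(x))$. Apply \eqref{eq:rs} to $X^bg_x(X)$ for $0\leq b<s$, and sum over the $s$ layers:
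\begin{align}
\sum_x z_i(x)^b\,g_x(z_i(x))\,c_i(x)=-\sum_{j\text{ helper}}z_j^b\sum_x g_x(z_j)\,c_j(x).\nonumber
\end{align}
Each helper sends its inner sum, which is one symbol for $s$ layers. The left side is an invertible Vandermonde system, since $g_x(z_i(x))\neq0$. The repair is therefore optimal, and Proposition~\ref{prop:conv} is proved.

In this code a node $j$ is harmless to the repair of $i$ for one of two reasons. Either its parity-check column is constant on the layers being summed, or $j$ is left out. We will weaken the second reason: it is enough that the \emph{varying part} of the column of $j$ lies in the span of the columns that are left out. Each reason will be recorded by the zeros of a matrix. The rank of the first matrix governs $\log\ell$, and the rank of the second governs $r$.

\subsection{Two Matrices with Complementary Zeros}
Most nodes will be named by words in $[m]^a$. Let $\delta(i,j)$ be the Hamming distance of two words. For $1\leq e\leq a$, let $\Omega_e$ be the set of pairs $(J,\text{a word in }[m]^J)$ with $J\subseteq[a]$ and $|J|=e$. For a word $i$, let $S_e(i)\subseteq\Omega_e$ consist of the pairs $(J,i_J)$, where $i_J$ is the restriction of $i$ to $J$. Thus
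\begin{align}
|\Omega_e|=\tbinom{a}{e}m^e,\qquad|S_e(i)|=\tbinom{a}{e}.\nonumber
\end{align}

\begin{lemma}\label{lem:words}
Let $f$ be an integer-valued polynomial of degree at most $e$. For every word $j$ there is a function $f_j:\Omega_e\to\mathbb{Z}$ such that
\begin{align}
\sum_{\omega\in S_e(i)}f_j(\omega)=f(\delta(i,j))\quad\text{for all words }i.\nonumber
\end{align}
\end{lemma}
\begin{IEEEproof}
The polynomial $f(X)$ is an integer combination of the $\binom{X}{e'}$ with $e'\leq e$. The number $\binom{\delta(i,j)}{e'}$ counts the $e'$-sets of positions on which $i$ and $j$ differ everywhere. For fixed $j$, it follows that $f(\delta(i,j))$ is a sum of integer-valued functions of $i$, each depending on at most $e$ positions. Assign each of them to an $e$-set $J$ that contains its positions, and let $f_j(J,\cdot)$ be the sum of the functions assigned to $J$.
\end{IEEEproof}

\begin{definition}\label{def:adm}
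A pair of integers $1\leq\mu,\nu\leq a$ is \emph{admissible} if there is an integer-valued polynomial $b$ of degree at most $\mu$ such that $b(0)\equiv1\pmod\kappa$ and the set
\begin{align}
\Delta=\{c\in[a]:b(c)\not\equiv0\!\!\pmod\kappa\}\nonumber
\end{align}
has at most $\nu$ elements.
\end{definition}

Given such a polynomial $b$, put $f(X)=\prod_{c\in\Delta}(X-c)$, and let $p>a$ be a prime. Our two matrices are $b(\delta(i,j))$ modulo $\kappa$ and $f(\delta(i,j))$ modulo $p$. Both are nonzero on the diagonal, and at every other position at least one of them is zero.

For example, take $\kappa=2$ and $a=3$. The polynomial $b=1-X$ gives $\Delta=\{2\}$ and $f=X-2$, so $(1,1)$ is admissible. The first matrix vanishes at distances $1$ and $3$, and the second at distance $2$.

\subsection{Turning Vectors into Helper Sets}
By Lemma~\ref{lem:words}, row $i$ of the second matrix is determined by the indicator vector of $S_\nu(i)$. To use this vector in a repair, we must express it through a set of nodes to be left out. In the next lemma, the roots of $g_S$ will be that set.

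\begin{lemma}\label{lem:split}
Let $\Omega$ be a set of size $t$, let $1\leq\sigma\leq t$, and let $p\geq\max\{t,(4\sigma)^4\}$ be a prime. Put $\rho=t+p-9\sigma-3$. There are a set $Z\subseteq\F_{p^2}$ of size $t+p$ and points $z_\omega\in Z$, $\omega\in\Omega$, with the following property. For every $S\subseteq\Omega$ of size $\sigma$, there is a monic polynomial $g_S$ of degree $\rho-1$, with $\rho-1$ distinct roots in $Z$, such that
\begin{align}
g_S(z_\omega)=\begin{cases}1,&\omega\in S,\\0,&\omega\in\Omega\setminus S.\end{cases}\nonumber
\end{align}
\end{lemma}

The proof of Lemma~\ref{lem:split} is in Appendix~\ref{app:weil}.

\subsection{The Anchored Code}\label{sec:code}
Fix $s\geq2$, $u\geq0$, $m\geq2$, $a\geq1$, and an admissible pair $(\mu,\nu)$ with polynomials $b$ and $f$ as above. Put
\begin{gather}
w=s+u,\quad h=\tbinom{a}{\mu}m^\mu,\quad t=\tbinom{a}{\nu}m^\nu,\quad\sigma=\tbinom{a}{\nu},\nonumber\\
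M=\max\{t,(4\sigma)^4,a,\kappa\}.\nonumber
\end{gather}

\begin{proposition}\label{prop:param}
For every $n$ with $3wM\leq n\leq m^a$, there is an optimal-access selective MSR code with $n$ nodes, $d=k+s-1$, slack $u$, and
\begin{align}
r\leq3wM,\qquad\ell=s^{h+2w}.\nonumber
\end{align}
Its field satisfies $\log|\F|=O(\log\ell+r\log n)$.
\end{proposition}

We describe the code here and analyze it in Section~\ref{sec:analysis}. Choose a prime $p$ with $M<p\leq2M$. Apply Lemma~\ref{lem:split} with $\Omega=\Omega_\nu$ to get $Z$, $\rho$, and the polynomials $g_S$. Since $p\geq(4\sigma)^4$, we have
\begin{align}
\rho<|Z|\leq\min\{2\rho,3M\}.\nonumber
\end{align}
The field $\F$ will be an extension of $\F_{p^2}$. Let $\cP$ be the space of polynomials over $\F$ of degree less than $\rho$, and put $r=\rho w$.

{\bf The layers:} Let $R$ be the product of the fields $\F_{\pi^e}$, over the maximal prime powers $\pi^e$ dividing $s$. This ring has $s$ elements and characteristic $\kappa$. The set of layers is
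\begin{align}
\cX=R^{\Omega_\mu}\times R^{[2]\times[w]},\nonumber
\end{align}
with the standard inner product. Hence $\ell=s^{h+2w}$.

{\bf The nodes:} Each node $j$ is given a \emph{direction} $v_j\in\cX$, a \emph{label} $y_j\in\cX$, a linear functional $\varphi_j$ on $\cP$, and a polynomial $g_j\in\cP$ with $\rho-1$ distinct roots in $Z$. There are two kinds of nodes.

The \emph{anchors} are the $w|Z|$ pairs $j=(z,c)$ in $Z\times[w]$. They follow the family scheme. Split $Z$ into parts $Z_1$ and $Z_2$ of size at most $\rho$, so that the sets $Z_e\times\{c\}$ form $2w$ families. For $j=(z,c)$ with $z\in Z_e$:
\begin{itemize}
\item $v_j=y_j$ is the unit vector at coordinate $(e,c)$;
\item $\varphi_j(g)=g(z)$;
\item $g_j$ is monic, and its roots are any $\rho-1$ points of $Z\setminus\{z\}$ that include all of $Z_e\setminus\{z\}$.
\end{itemize}

The other $n-w|Z|$ nodes are \emph{ordinary}. Their number is between $0$ and $m^a$, so we can name them by distinct words of $[m]^a$. Let $b_j:\Omega_\mu\to\mathbb{Z}$ and $f_j:\Omega_\nu\to\mathbb{Z}$ be given by Lemma~\ref{lem:words} for $b$ and $f$. For an ordinary node $j$:
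\begin{itemize}
\item $v_j$ is the indicator vector of $S_\mu(j)$, and $y_j$ is $b_j$ modulo $\kappa$, both padded with zeros on $[2]\times[w]$;
\item $\varphi_j(g)=\sum_{\omega\in\Omega_\nu}f_j(\omega)\,g(z_\omega)$;
\item $g_j=g_{S_\nu(j)}$.
\end{itemize}

\begin{claim}\label{clm:zeros}
For every node $i$, we have $\ip{v_i}{y_i}=1$ and $\varphi_i(g_i)\neq0$. For distinct nodes $i$ and $j$, we have $\ip{v_i}{y_j}=0$ or $\varphi_j(g_i)=0$.
\end{claim}
\begin{IEEEproof}
If $i$ and $j$ are ordinary, Lemmas~\ref{lem:words} and~\ref{lem:split} give $\ip{v_i}{y_j}=b(\delta(i,j))$ in $R$ and $\varphi_j(g_i)=f(\delta(i,j))$ in $\F_p$. The claim then follows from Definition~\ref{def:adm} and $p>a$. If exactly one of them is an anchor, then $v_i$ and $y_j$ have disjoint supports.

For an anchor $i=(z,c)$, we have $\ip{v_i}{y_i}=1$ and $g_i(z)\neq0$. If $j=(z',c')$ is another anchor with $\ip{v_i}{y_j}\neq0$, then $j$ is in the family of $i$. In that case $z'$ is a root of $g_i$.
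\end{IEEEproof}

{\bf The parity checks:} A parity-check column is a linear map from $\cP$ to $\F^w$. These maps form a space of dimension $\rho w=r$. Each node $j$ has $s$ vectors $\xi_j(\lambda)\in\F^w$, one for each $\lambda\in R$. Each ordinary node also has a linear map $\Theta_j:\cP\to\F^w$, and we put $\Theta_j=0$ for anchors. These coefficients are chosen in Claim~\ref{clm:generic}. The column of node $j$ in layer $x$ is
\begin{align}\label{eq:column}
H_{j,x}(g)=\Theta_j(g)+\varphi_j(g)\,\xi_j(\ip{x}{y_j}).
\end{align}
The \emph{anchored code} is defined by
\begin{align}\label{eq:checks}
\sum_j c_j(x)\,H_{j,x}(g)=0\quad\text{for all }x\in\cX,\ g\in\cP.
\end{align}
We have $k=n-r\geq w(|Z|-\rho)>0$.

{\bf The helper selection:} When node $i$ fails, we leave out the anchors $(z,c)$ with $g_i(z)=0$. There are $(\rho-1)w=r-w$ of them, and $i$ is not one of them. All other surviving nodes form $D_i$, so
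\begin{align}
|D_i|=n-1-(r-w)=d+u.\nonumber
\end{align}

\subsection{Analysis of the Anchored Code}\label{sec:analysis}
An \emph{$i$-line} is a set $\cL=\{x+\lambda v_i:\lambda\in R\}$. Because $\ip{v_i}{y_i}=1$, the value $\ip{x}{y_i}$ runs through $R$ exactly once as $x$ runs through $\cL$. The $i$-lines therefore partition $\cX$ into $\ell/s$ sets of size $s$.

By Claim~\ref{clm:zeros} and \eqref{eq:column}, for every $j\neq i$ the vector $H_{j,x}(g_i)$ is the same for all $x\in\cL$. Call it $\eta_{j,\cL}$. It is zero for the anchors that are left out.

\begin{claim}\label{clm:generic}
If $|\F|>2\ell n^{r+1}$, then the $\Theta_j$ and $\xi_j(\lambda)$ can be chosen so that both of the following hold.
\begin{enumerate}
\item[(a)] In every layer, the columns of any $r$ nodes are linearly independent.
\item[(b)] For every node $i$, every $i$-line $\cL$, and every $B\subseteq D_i$ of size $u$, the $w$ vectors $H_{i,x}(g_i)$, $x\in\cL$, and $\eta_{j,\cL}$, $j\in B$, are linearly independent.
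\end{enumerate}
\end{claim}
\begin{IEEEproof}
Regard the entries of all $\xi_j(\lambda)$, and of $\Theta_j$ for ordinary $j$, as independent indeterminates. Each requirement says that a determinant is nonzero. We first show that none of these determinants is the zero polynomial.

For (a), fix a layer $x$ and $r$ nodes. List the anchors among them so that those with the same point $z$ are consecutive. Going through the list, let $\xi_j(\ip{x}{y_j})$ rotate through the $w$ unit vectors of $\F^w$. At most $w$ anchors share a point, so they receive different unit vectors. The list has at most $\rho w$ entries, so each unit vector is used at most $\rho$ times. Evaluations at $\rho$ or fewer distinct points are independent functionals on $\cP$. The columns of the listed anchors are therefore independent. For the ordinary nodes, set $\xi_j=0$ and use the maps $\Theta_j$ to complete a basis.

For (b), we check that the $w$ vectors can be given arbitrary values. Set $\Theta_i=0$. The vectors of node $i$ are then $\varphi_i(g_i)\xi_i(\lambda)$, $\lambda\in R$, where $\varphi_i(g_i)\neq0$. For an ordinary node $j\in B$, set $\xi_j=0$. Then $\eta_{j,\cL}=\Theta_j(g_i)$ is arbitrary, since $g_i\neq0$. For an anchor $j=(z,c)$ in $B$, the vector $\eta_{j,\cL}$ equals $g_i(z)$ times one of the vectors $\xi_j(\lambda)$, and $g_i(z)\neq0$ because $j\in D_i$. Different nodes use different indeterminates, so we can make the $w$ vectors a basis.

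Since $u+2\leq w\leq r\leq n$, the product of all the determinants has degree at most
\begin{align}
\ell\tbinom{n}{r}r+n\ell\tbinom{n}{u}w\leq2\ell n^{r+1}.\nonumber
\end{align}
A nonzero polynomial of degree less than $|\F|$ is nonzero at some point over $\F$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:param}]
Let $\F$ be the smallest extension of $\F_{p^2}$ that has more than $2\ell n^{r+1}$ elements and contains a primitive $\kappa$-th root of unity. It exists because $p>\kappa$. Since $\kappa\leq r$ and $p\leq n$, we have $\log|\F|=O(\log\ell+r\log n)$. Choose the coefficients by Claim~\ref{clm:generic}.

\emph{The MDS property.} By Claim~\ref{clm:generic}(a), each layer of \eqref{eq:checks} is an $[n,k]$ MDS code. Their direct sum is an $(n,k,\ell)$ MDS array code, and $r=\rho w\leq3wM$.

\emph{Optimal repair.} Let node $i$ fail, and let its helpers be $D_i\setminus B$ with $|B|=u$. For each $i$-line $\cL$, helper $j$ sends the single symbol
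\begin{align}
c_j(\cL)=\sum_{x\in\cL}c_j(x).\nonumber
\end{align}
This is $\ell/s$ symbols in all. Put $g=g_i$ in \eqref{eq:checks} and sum over $x\in\cL$:
\begin{multline}
\sum_{x\in\cL}c_i(x)H_{i,x}(g_i)+\sum_{j\in B}c_j(\cL)\,\eta_{j,\cL}\\
=-\sum_{j\in D_i\setminus B}c_j(\cL)\,\eta_{j,\cL}.\nonumber
\end{multline}
The right side is known from the download. By Claim~\ref{clm:generic}(b), the $w$ vectors on the left are independent, so the equation determines $c_i(x)$ for every $x\in\cL$. The $i$-lines cover $\cX$, and node $i$ is recovered.

\emph{Optimal access.} The additive group $\cX$ has exponent $\kappa$, and its order is prime to $p$. It therefore has $\ell$ characters $\psi:\cX\to\F^*$, and they form a basis of $\F^{\cX}$. Let node $j$ store the symbols
\begin{align}
\hat c_j(\psi)=\sum_{x\in\cX}\psi(x)\,c_j(x)\nonumber
\end{align}
in place of the $c_j(x)$. This change of basis inside each node preserves the MDS property. Exactly $\ell/s$ characters are trivial on the subgroup $Rv_i$, and they span the functions that are constant on $i$-lines. The $\ell/s$ corresponding stored symbols thus determine all the sums $c_j(\cL)$, and helper $j$ sends just those symbols.
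\end{IEEEproof}

To illustrate, take $s=2$, $u=0$, $a=3$, and $(\mu,\nu)=(1,1)$. Then $h=t=3m$ and $\sigma=3$. With $m=10^4$ we get $M=30000$, which gives Result~2.

\subsection{The Choice of Parameters}
It remains to find good admissible pairs.

\begin{lemma}\label{lem:adm}
For $a\geq2$, the pair $(1,\lfloor(1-1/\kappa)a\rfloor)$ is admissible. For every integer $Q$ with $\kappa\leq Q\leq a/\kappa$, the pair $(\kappa Q,\lfloor\kappa a/Q\rfloor)$ is admissible.
\end{lemma}
\begin{IEEEproof}
For the first pair, take $b=1-X$. Then $\Delta$ consists of the $c\in[a]$ with $c\not\equiv1\pmod\kappa$, and there are $a-\lceil a/\kappa\rceil$ of them.

For the second pair, consider each prime $\pi$ dividing $\kappa$. Let $Q_\pi$ be the least power of $\pi$ that is at least $Q$, so that $Q_\pi<\kappa Q$. Put
\begin{align}
b^{(\pi)}(X)=\binom{X+Q_\pi-1}{Q_\pi-1}.\nonumber
\end{align}
Then $b^{(\pi)}(0)=1$. By Lucas' theorem, $\pi$ divides $b^{(\pi)}(c)$ for every positive integer $c$ that is not a multiple of $Q_\pi$. By the Chinese remainder theorem, some integer combination $b$ of the $b^{(\pi)}$ has values congruent to those of $b^{(\pi)}$ modulo $\pi$, for every $\pi$. Its degree is less than $\kappa Q$, and $|\Delta|\leq\sum_\pi\lfloor a/Q_\pi\rfloor\leq\kappa a/Q$.
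\end{IEEEproof}

Proposition~\ref{prop:main} follows by substituting these pairs into Proposition~\ref{prop:param}. The calculation is in Appendix~\ref{app:param}.

\begin{remark}\label{rem:s}
The download of the anchored code is optimal for its own $d$, but $d$ is smaller than $n-1$. Each helper sends a fraction $1/s$ of its data, whereas with $d=n-1$ the fraction would be $1/r$. The two can be brought close, because $s$ need not be fixed in Proposition~\ref{prop:param}. Let $u=0$ and let $s$ be a power of two. The choice made for item (iii) gives $r\leq s\Lambda$ and $\ell\leq s^{\Lambda+2s}$ whenever $s\Lambda\leq n$, where $\Lambda=\exp(O(\sqrt{\log n\log\log n}))$ does not depend on $s$. Taking $s$ to be the least power of two above $\Lambda^{1/\epsilon}$ gives $r\leq s^{1+\epsilon}$, still with $r=n^{o(1)}$ and $\ell=\exp(n^{o(1)})$.
\end{remark}

\section{Conclusion}\label{sec:conc}
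Sub-packetization exponential in $k/r$ is not a consequence of meeting the cut-set bound. For Reed--Solomon layers, families and chains show that helper selection cannot remove it. For general linear codes, selection does remove it. It allows $r$ and $\log\ell$ to be $n^{o(1)}$ together, and it allows polynomial $\ell$ with polynomially vanishing redundancy.

Three questions are not answered here. Our gain needs $r$ to be at least polylogarithmic in $n$, and we do not know whether $\ell$ must be exponential in $n$ when $r$ is constant. We have no matching lower bound outside the RS-layered class, so the tradeoffs in Proposition~\ref{prop:main} may be improvable. Finally, the coefficients in Claim~\ref{clm:generic} come from an existence argument over a large field, and an explicit choice over a small field would be of interest.

\appendices
\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}
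Write $\F$ for the field. We view each $z_j$ as an element of $\F^{\cX}$, and multiply and divide such functions pointwise.

\emph{Step~1: The repair space.} The repair expresses each symbol of node $i$ as a linear combination of the downloaded symbols. These $\ell$ relations span a space $W$ of dual codewords supported on $D\cup\{i\}$. The space $W$ has dimension $\ell$. It projects onto all of $\F^{\cX}$ at node $i$, and onto a space of dimension at most $\ell/s$ at each helper.

In layer $x$, a dual codeword supported on these $k+s$ nodes is given by a polynomial $f_x$ of degree less than $s$. Its entry at node $j$ is $f_x(z_j(x))$ times a fixed nonzero multiplier. The multipliers do not affect dimensions, so we regard $W$ as a space of tuples $(f_x)_{x\in\cX}$ and put
\begin{align}
V_j=\big\{(f_x(z_j(x)))_{x\in\cX}:(f_x)\in W\big\}.\nonumber
\end{align}
Then $V_i=\F^{\cX}$, and $\dim V_j\leq\ell/s$ for $j\in D$. For any $s$ helpers, evaluation maps $W$ injectively into the direct sum of their spaces $V_j$. Comparing dimensions shows that this map is bijective and that $\dim V_j=\ell/s$.

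\emph{Step~2: Comparing two helpers.} Let $J$ be a set of $s-1$ helpers, and let $\beta,\gamma$ be helpers outside $J$. By Step~1, the elements of $W$ that vanish at the nodes of $J$ map onto $V_\beta$, and also onto $V_\gamma$. In such an element, each $f_x$ is a scalar multiple of $\prod_{j\in J}(X-z_j(x))$. Therefore
\begin{align}\label{eq:ratio}
V_\gamma=\Big(\prod_{j\in J}\frac{z_\gamma-z_j}{z_\beta-z_j}\Big)V_\beta.
\end{align}

Let $\alpha,\alpha',\beta$ be the three helpers whose points are constant, and let $\gamma$ be any other helper. Since $d\geq s+2$, we can pick a set $J'$ of $s-2$ helpers different from these four. Compare \eqref{eq:ratio} for $J=J'\cup\{\alpha\}$ and for $J=J'\cup\{\alpha'\}$. We find that $V_\beta$ is invariant under multiplication by
\begin{align}
\zeta_\gamma=\frac{z_\gamma-z_\alpha}{z_\gamma-z_{\alpha'}},\nonumber
\end{align}
which is an injective function of $z_\gamma$.

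\emph{Step~3: Splitting into classes.} Call two layers equivalent if every helper has the same point in both. The indicator function of a class $Y$ is a polynomial in the $\zeta_\gamma$. Hence $V_\beta=\bigoplus_YV_Y$, where $V_Y\subseteq\F^Y$ is the restriction of $V_\beta$ to $Y$. The multiplier in \eqref{eq:ratio} is a nonzero constant on each class, so $V_\gamma=V_\beta$ for every helper $\gamma$.

Now interpolate from $s$ helpers, whose points are constant on $Y$. On $Y$, every element of $W$ takes the form
\begin{align}
f_x(X)=\sum_{c=0}^{s-1}e_c(x)X^c,\qquad e_0,\dots,e_{s-1}\in V_Y.\nonumber
\end{align}
Since $V_i=\F^{\cX}$, this gives $\F^Y=\sum_{c<s}z_i^cV_Y$, and so $\dim V_Y\geq|Y|/s$. The dimensions of the $V_Y$ add up to $\ell/s$, so equality holds for every $Y$.

Let $Y'\subseteq Y$ be a set on which $z_i$ is constant. The restriction of $\sum_cz_i^cV_Y$ to $Y'$ lies in the restriction of $V_Y$. Thus $|Y'|\leq\dim V_Y=|Y|/s$. Given the class of $\mathbf{x}$, each value of $z_i(\mathbf{x})$ therefore has probability at most $1/s$. This proves the lemma.

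\section{Proof of Lemma~\ref{lem:split}}\label{app:weil}
We use Weil's bound in the following form (see \cite{wan}). Let $P\in\F_p[X]$ have degree $e\geq1$. Let $\chi$ be a nontrivial complex character of $(\F_p[X]/P)^*$, extended by zero to the nonunits. Then
\begin{align}\label{eq:weil}
\Big|\sum_{c\in\F_p}\chi(X-c)\Big|\leq(e-1)\sqrt p.
\end{align}

The set $\F_{p^2}\setminus\F_p$ consists of $(p^2-p)/2\geq t$ conjugate pairs. Choose the points $z_\omega$ from different pairs, and let $Z=\{z_\omega:\omega\in\Omega\}\cup\F_p$. Fix $S$, and put $N=8\sigma+4$.

\begin{claim}\label{clm:values}
For any nonzero $\lambda_\omega\in\F_{p^2}$, $\omega\in S$, there is a set $T\subseteq\F_p$ of size $N$ with $\prod_{c\in T}(z_\omega-c)=\lambda_\omega$ for all $\omega\in S$.
\end{claim}
\begin{IEEEproof}
Let $P$ be the product of the minimal polynomials of the $z_\omega$, $\omega\in S$. These are $\sigma$ distinct irreducible quadratics. Evaluation at the $z_\omega$ identifies $G=(\F_p[X]/P)^*$ with $(\F_{p^2}^*)^\sigma$. In particular $|G|\leq p^{2\sigma}$, each $X-c$ lies in $G$, and the targets define an element $\lambda\in G$.

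Put $A(\chi)=\sum_{c\in\F_p}\chi(X-c)$. By \eqref{eq:weil} and $p\geq(4\sigma)^4$, we have $|A(\chi)|\leq p^{3/4}$ for nontrivial $\chi$. Let $N_0$ be the number of tuples $(c_1,\dots,c_N)\in\F_p^N$ with $\prod_{e}(X-c_e)=\lambda$ in $G$. Let $N_1$ be the number of these tuples with $c_1=c_2$. Orthogonality of characters gives
\begin{align}
N_0&=\frac1{|G|}\sum_\chi\overline{\chi(\lambda)}A(\chi)^N\geq\frac{p^N}{|G|}-p^{3N/4},\nonumber\\
N_1&=\frac1{|G|}\sum_\chi\overline{\chi(\lambda)}A(\chi^2)A(\chi)^{N-2}\nonumber\\
&\leq\frac{p^{N-1}}{|G|}+p^{3N/4-1/2},\nonumber
\end{align}
where we used $|A(\chi^2)|\leq p$. Also $\binom N2\leq p/2$, because $N\leq12\sigma$. The number of tuples with distinct entries is at least
\begin{align}
N_0-\tbinom N2N_1&\geq\frac{p^N}{2|G|}-p^{3N/4}-\frac{p^{3N/4+1/2}}{2}\nonumber\\
&\geq p^{6\sigma+3}\Big(\frac p2-1-\frac{\sqrt p}{2}\Big)>0.\nonumber
\end{align}
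Any such tuple gives $T$.
\end{IEEEproof}

Now put
\begin{align}
g_0(X)=\prod_{\omega\in\Omega\setminus S}(X-z_\omega)\prod_{c\in\F_p}(X-c).\nonumber
\end{align}
Apply Claim~\ref{clm:values} with $\lambda_\omega=g_0(z_\omega)$, which is nonzero for $\omega\in S$, and define $g_S=g_0/\prod_{c\in T}(X-c)$. This polynomial is monic, has distinct roots in $Z$, and has degree $t-\sigma+p-N=\rho-1$. It equals $1$ at $z_\omega$ for $\omega\in S$, and it vanishes at the other points $z_\omega$.

\section{Proof of Proposition~\ref{prop:main}}\label{app:param}
We apply Proposition~\ref{prop:param} with the pairs of Lemma~\ref{lem:adm}. Implied constants depend on $s$, $u$, and $\epsilon$. In each case below $n\leq m^a$ and $M=o(n)$, so the hypothesis of Proposition~\ref{prop:param} holds for large $n$. It gives $r=O(M)$ and $\log\ell=O(h)$.

For items (i), (ii), and (iv), let $m$ be a constant with $\log_2m\geq8/\epsilon$, and let $a=\lceil\log_mn\rceil$. Then $m^a=O(n)$ and $2^a=O(n^{\epsilon/8})$. We use
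\begin{align}
h\leq2^am^\mu,\qquad t\leq2^am^\nu,\qquad\sigma^4\leq2^{4a}=O(n^{\epsilon/2}),\nonumber
\end{align}
as well as $h\leq(am)^\mu$ and $\sigma\leq t\leq(am)^\nu$.

\emph{Item~(i):} Take the first pair of Lemma~\ref{lem:adm}. Then $h=am=O(\log n)$, so $\ell=n^{O(1)}$. Also $t=O(n^{1-1/\kappa+\epsilon/8})$, so $M=O(n^{1-1/\kappa+\epsilon/2})$.

\emph{Item~(ii):} Take the second pair with $Q=\lceil4\kappa/\epsilon\rceil$. Then $\mu=O(1)$, so $h=(\log n)^{O(1)}$. Also $\nu\leq\epsilon a/4$, so $M=O(n^{\epsilon/2})$.

\emph{Item~(iv):} Take the second pair with $Q=\lfloor\epsilon a/(4\kappa)\rfloor$. Then $\mu\leq\epsilon a/4$, so $h=O(n^{\epsilon/2})$. Also $\nu=O(1)$, so $M=(\log n)^{O(1)}$.

\emph{Item~(iii):} Let $a$ be the least integer with $a^a\geq n$, so that $a=\Theta(\log n/\log\log n)$. Take $m=a$ and the second pair with $Q=\lceil\sqrt a\,\rceil$. Then $\mu,\nu\leq2\kappa\sqrt a$. Each of $h$, $t$, and $\sigma$ is therefore at most
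\begin{align}
a^{4\kappa\sqrt a}=\exp\big(O(\sqrt{\log n\log\log n})\big),\nonumber
\end{align}
and $M$ obeys a bound of the same form. This completes the proof.

\end{document}
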